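\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{procedure}{Procedure}[section]

\def\cf#1{\mathbf{1}\{#1\}}
\def\CN{\mathcal{N}}
\def\CL{\mathcal{L}}
\def\Reals{\mathbb{R}}
\def\Ints{\mathbb{Z}}
\def\fdr{\mathrm{FDR}}

\title{Sharp Poisson comparison for multiple hypothesis testing\\
on composite nulls without a prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A prior on the null distributions makes the statistics under composite
nulls iid. Without a prior they are merely independent, and $p$-values
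computed from their average distribution are valid only on average.
We determine what this costs for all monotone symmetric tests at once.
If a monotone event of the order statistics has probability $\gamma$
under an arbitrary independent sample, then it has probability at least
$1-e^{-\lambda\gamma}$ under the Poisson sample whose intensity is
$\lambda/(1-e^{-\lambda})$ times as large. The bound is sharp for every
$\lambda>0$ and $\gamma$. As a result, every monotone symmetric test for
iid $p$-values is valid for independent compound $p$-values after an
explicit correction. Its optimal constant is $1.599$ at level $0.05$ and
tends to $e/(e-1)$ at small levels. A second comparison gives a
correction whose relative size vanishes at the optimal rate. The results
yield simultaneous bounds on false discoveries for arbitrary families of
null distributions. We also show that no universal constant exists for
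the false discovery rate (FDR).
\end{abstract}

\section{Introduction}\label{sec:intro}

When a null hypothesis allows several distributions, the largest
significance level over all of them is a valid $p$-value, but often a
very conservative one. Much smaller $p$-values are available under a
random-effects model \cite{gw02}, where the null distributions are drawn
from a prior and the null statistics are iid from the resulting mixture.
Chi \cite{chi} showed that for finitely many null distributions the prior
need not be known, because the data constrain it. It still has to exist,
since the analysis treats the null statistics as an iid sample.

If the null parameters are fixed, the natural substitute for the mixture
is the average of the null distributions \cite{efron}. The resulting
$p$-values are independent but not individually valid. They satisfy only
\begin{equation}\label{eq:compound}
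  \sum_{i\ \mathrm{null}} P(p_i\le t)\le nt,\qquad 0\le t\le 1,
\end{equation}
where $n$ is the number of hypotheses, and are called compound $p$-values
\cite{armstrong,iwr}. The same condition arises from weighted $p$-values
and from pooled permutation tests \cite{bs}. The question studied here is
how much of the theory for iid $p$-values survives under
\eqref{eq:compound}, and at what price.

So far the question has been treated one procedure at a time. Barber and
Samworth \cite{bs} proved that the Benjamini--Hochberg (BH) procedure has
$\fdr\le1.93\alpha$ and that the Simes test has size at most
$\alpha+2\alpha^2$. Zhu, Barber and Ignatiadis \cite{zbi} studied the
support line procedure, and P\'erier et al.\ \cite{perier} built
confidence envelopes from inequalities for heterogeneous empirical
distributions. The classical inequalities of this kind concern a single
count \cite{hoeffding} or the crossing of a boundary
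\cite{vanzuijlen,bretagnolle}. There are also comparisons for
supermodular and directionally convex functions \cite{cv,ls}. The
rejection region of a general test has none of these forms. To our
knowledge, no comparison has been available that assumes only that
smaller $p$-values are stronger evidence.

Section \ref{sec:poisson} gives such a comparison. For every monotone
event, a heterogeneous sample is controlled by a Poisson sample of
slightly larger intensity, with no dependence on the sample size or on
the distributions. Theorem \ref{thm:main} gives the exact trade-off
between the intensity and the probability. The extremal sample is
essentially an equally spaced one, and the constant is the survival
probability of a branching process. Theorem \ref{thm:general} allows
nonlinear changes of intensity.

Section \ref{sec:tests} turns these inequalities into corrections that
make every monotone symmetric test valid under \eqref{eq:compound}, and
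shows that the corrections are optimal. For a particular test, such as
the Simes test, a special argument can of course do better. Section
\ref{sec:composite} returns to composite nulls and obtains simultaneous
bounds on false discoveries from constrained $p$-values, with no prior
and no restriction on the family of null distributions. Section
\ref{sec:fdr} shows that the FDR admits no universal correction by a
constant factor. Section \ref{sec:discussion} lists some remaining
questions. The proofs are in the Appendix.

\subsection{Assumptions and notation}

Let $\CN$ be the set of bounded, nondecreasing, right-continuous
functions $x:\Reals\to\{0,1,2,\ldots\}$, with the $\sigma$-field
generated by the evaluations. We regard $x$ as the counting function of
the points $x_{(k)}=\inf\{t:x(t)\ge k\}\in[-\infty,\infty]$, $k\ge1$. A
measurable set $A\subset\CN$ is \emph{increasing} if $x\in A$ and
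$y\ge x$ imply $y\in A$. That is, $A$ is preserved when points are added
or moved to the left. \emph{Decreasing} sets are defined by reversing the
inequality.

Throughout, $\xi_1,\ldots,\xi_n$ are independent with values in
$(-\infty,\infty]$ and otherwise arbitrary. Denote
\[
  N(t)=\sum_{i=1}^n\cf{\xi_i\le t},\qquad \Lambda(t)=EN(t),\qquad
  L=\sup_t\Lambda(t).
\]
Let $\Pi$ and $\Pi'$ be independent Poisson processes of rate 1 on
$[0,\infty)$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of $\Pi$.
Thus $\Pi\circ\Lambda\in\CN$ is the Poisson sample with the same mean as
$N$. Finally, let
\[
  \mu(\lambda)=\frac{\lambda}{1-e^{-\lambda}},\qquad \mu(0)=1.
\]
This function increases from 0 to $\infty$ on $\Reals$.

\section{Comparison with Poisson samples}\label{sec:poisson}

\subsection{Proportional change of intensity}

Define the \emph{depth} of $x$ in $A$ by
\[
  D_A(x)=
  \begin{cases}
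    \#\{w\in\{0,1,\ldots\}:\ (x-w)_+\in A\} & \text{for increasing } A,\\
    \#\{w\in\{0,1,\ldots\}:\ x+w\in A\} & \text{for decreasing } A.
  \end{cases}
\]
Then $D_A(x)\ge1$ if and only if $x\in A$. For increasing $A$,
$D_A(x)>w$ means that $x$ stays in $A$ after its $w$ smallest points are
deleted.

\begin{theorem}\label{thm:main}
Suppose $A$ is increasing and $\lambda>0$, or $A$ is decreasing and
$\lambda<0$. Let $\mu=\mu(\lambda)$. Then
\begin{equation}\label{eq:main}
  P\{\Pi\circ(\mu\Lambda)\notin A\}
  \le\exp\{-|\lambda|\,ED_A(N)\}
  \le\exp\{-|\lambda|\,P(N\in A)\}.
\end{equation}
\end{theorem}

Since $1-e^{-|\lambda|\gamma}\ge(1-e^{-|\lambda|})\gamma$ for
$\gamma\in[0,1]$, integration over level sets gives
\begin{equation}\label{eq:linear}
  Eg(N)\le\frac{Eg(\Pi\circ(\mu\Lambda))}{1-e^{-|\lambda|}}
\end{equation}
for every measurable $g\ge0$ that is nondecreasing ($\lambda>0$) or
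nonincreasing ($\lambda<0$). For $\lambda>0$, the denominator is the
survival probability of a Galton--Watson process with Poisson$(\mu)$
offspring.

\begin{prop}\label{prop:sharp}
1) For every $\lambda>0$ and $\gamma\in[0,1]$, the infimum of
$P\{\Pi\circ(\mu\Lambda)\in A\}$ over all samples and all increasing $A$
with $P(N\in A)=\gamma$ is exactly $1-e^{-\lambda\gamma}$.

2) For every $\lambda<0$, the factor $|\lambda|$ in the first inequality
of \eqref{eq:main} cannot be increased.
\end{prop}

The proof of Theorem \ref{thm:main} replaces the sample by a Poisson
sample from left to right. Replacing an indicator by an independent
variable is standard for supermodular functions \cite{cv,ls}, but the
indicator of $A$ is not supermodular. The new device is to replace it by
a depth measured at the current position, namely the number of points
that can be removed there without leaving $A$. Adding a point at that
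position raises this depth by a \emph{monotone indicator}. Monotonicity
lets us remove the dependence between the current point and the later
ones. Boundedness then makes the exponential of the expected depth a
supermartingale, as in Lundberg's bound for ruin probabilities.

\begin{example}
Let $Y_1,\ldots,Y_n\ge0$ be independent. Let $S$ be compound Poisson,
with L\'evy measure $e/(e-1)$ times the sum of the laws of the $Y_i$.
Taking $\xi_i=-Y_i$ and $\lambda=1$ gives
\[
  P(Y_1+\cdots+Y_n\ge t)\le-\ln P(S<t)\quad\text{for all } t.
\]
The same holds for the sum of the $k$ largest terms. The number
$e/(e-1)$ is familiar as the correlation gap of submodular functions
\cite{adsy}. No submodularity is assumed here. \qed
\end{example}

\subsection{General change of intensity}

Call $h:[0,\infty)\to[0,\infty)$ an \emph{inflation} if it is continuous,
$h(0)=0$, and $h(u)-u$ is nondecreasing. Let
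\[
  c(h,L)=P\{\Pi(h(u))\ge\Pi'(u)\text{ for all } 0\le u\le L\},\qquad
  c(h)=\inf_L c(h,L).
\]

\begin{theorem}\label{thm:general}
For every inflation $h$ and every increasing $A$,
\begin{equation}\label{eq:general}
  P(\Pi\circ h\circ\Lambda\in A)\ge c(h,L)\,P(N\in A).
\end{equation}
\end{theorem}

The equally spaced sample limits what can be expected. If $\xi_k=k$ for
$k\le n$ and $A=\{x: x(k)\ge k,\ k=1,\ldots,n\}$, then $P(N\in A)=1$,
while the left side of \eqref{eq:general} equals
\[
  \bar c(h,n)=P\{\Gamma_k\le h(k),\ k=1,\ldots,n\}.
\]
So for integer $L$ the best constant lies between $c(h,L)$ and
$\bar c(h,L)$. These two bounds determine the order of the smallest
inflation that works uniformly in the sample size.

\begin{prop}\label{prop:lil}
Let $h$ be an inflation and $\rho(u)=[h(u)-u]/\sqrt{u\ln\ln u}$. If
$\liminf_{u\to\infty}\rho(u)>2$, then $c(h)>0$. If
$\limsup_{u\to\infty}\rho(u)<\sqrt2$, then $\bar c(h,n)\to0$ as
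$n\to\infty$.
\end{prop}

\section{Testing based on compound $p$-values}\label{sec:tests}

In this section $p_1,\ldots,p_n\in[0,1]$ are independent and
\begin{equation}\label{eq:global}
  \sum_{i=1}^nP(p_i\le t)\le nt,\qquad 0\le t\le1.
\end{equation}
Under \eqref{eq:compound}, this holds once the non-null $p$-values are
replaced by 1.

A \emph{monotone test} is a Borel set $T\subset[0,1]^n$ that is invariant
under permutations of the coordinates, and such that $u\in T$ and
$v\le u$ imply $v\in T$. Its \emph{size} is $P(U\in T)$, where $U$ is
uniform on $[0,1]^n$. Examples include the tests of Fisher and Simes,
truncated products \cite{zaykin}, rank truncated products \cite{dk}, and
any test that takes the best of several of these and is calibrated by
simulating $U$.

\begin{procedure}\label{proc:test}
Given a monotone test $T$ of size at most $\alpha\in(0,1)$ and an integer
$w\ge0$, let $\lambda=-\ln(1-\alpha)/[(w+1)\alpha]$. Sort the $p$-values
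into $p_{(1)}\le\cdots\le p_{(n)}$, set $p_{(k)}=\infty$ for $k>n$, and
let
\[
  \tilde p_k=1\wedge\Big[\mu(\lambda)\,\frac{n}{n-k+1}\,p_{(k+w)}\Big],
  \qquad k=1,\ldots,n.
\]
Reject if and only if $(\tilde p_1,\ldots,\tilde p_n)\in T$. \qed
\end{procedure}

For $w=0$, the constant $\mu(\lambda)$ is
\[
  C(\alpha)=\frac{-\ln(1-\alpha)}{\alpha\,[1-(1-\alpha)^{1/\alpha}]}.
\]

\begin{theorem}\label{thm:test}
For all $n$, $\alpha$, $w$ and $T$, Procedure \ref{proc:test} rejects
with probability at most $\alpha$ under \eqref{eq:global}. For $w=0$, if
$C(\alpha)$ is replaced by any smaller constant, then for every large $n$
the statement fails for some $T$ and some distribution satisfying
\eqref{eq:global}.
\end{theorem}

To three decimals, $C(0.1)=1.618$, $C(0.05)=1.599$ and $C(0.01)=1.585$.
As $\alpha\to0$, $C(\alpha)\to e/(e-1)\approx1.582$. Discarding a few of
the smallest $p$-values brings the constant close to 1. At $\alpha=0.05$
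it is $1.047$ for $w=10$ and $1.005$ for $w=100$.

The factor $n/(n-k+1)$ is negligible for tests that use only a small
fraction of the $p$-values. For other tests it can be avoided as follows.

\begin{theorem}\label{thm:large}
Let $T$ be a monotone test of size at most $\alpha$. Let
$\nu=n-z\sqrt n$ with $0<z<\sqrt n$, and suppose
$\alpha'=\alpha+e^{-z^2/2}<1$. Under \eqref{eq:global}, for every
$\lambda>0$ and every inflation $h$ with $c(h)>0$,
\begin{align}
  P\big\{\big(1\wedge\mu(\lambda)np_i/\nu\big)_{i\le n}\in T\big\}
  &\le-\ln(1-\alpha')/\lambda, \label{eq:const}\\
  P\big\{\big(1\wedge h(np_i)/\nu\big)_{i\le n}\in T\big\}
  &\le\alpha'/c(h). \label{eq:free}
\end{align}
Moreover, let $C_n(\alpha)$ be the infimum of the constants $C$ such that
$P\{(1\wedge Cp_i)_{i\le n}\in T\}\le\alpha$ for all monotone tests of
size at most $\alpha$ and all distributions satisfying \eqref{eq:global}.
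Then $C_n(\alpha)\to C(\alpha)$ as $n\to\infty$.
\end{theorem}

\begin{example}
Let $h(u)=u+\min\{u,\,3\sqrt{u\ln\ln(u+16)}\}$. By Proposition
\ref{prop:lil}, $c(h)$ is a positive absolute constant. The map
$p\mapsto h(np)/n$ at most doubles a $p$-value, and its relative effect
tends to 0 as $np\to\infty$. So one correction, which is asymptotically
negligible and needs no tuning, serves every monotone test at the cost of
a constant factor in the level. By the second half of Proposition
\ref{prop:lil}, the order $\sqrt{u\ln\ln u}$ cannot be reduced. \qed
\end{example}

The pooled permutation and Monte Carlo $p$-values in
\cite[Section 3]{bs} are independent and compound after a suitable
conditioning, so both theorems apply to them. They also apply to weighted
$p$-values, and thus give a weighted version of every monotone test.

\section{Constrained $p$-values without a prior}\label{sec:composite}

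Let $\{F_\theta,\theta\in\Theta\}$ be any family of distributions, finite
or not. The $i$th null states that $X_i\sim F_\theta$ for some
$\theta\in\Theta$. Let $I_0$ be the set of true nulls. We assume that
$X_i$, $i\in I_0$, are independent, with fixed unknown parameters
$\theta_i$. Nothing is assumed about the other observations.

Fix a real-valued score $s$, small values of which are evidence against
the null. Let $s_i=s(X_i)$ and $\phi_\theta(t)=F_\theta\{s\le t\}$. The
function $\Lambda_0=\sum_{i\in I_0}\phi_{\theta_i}$ takes the place of
the prior mixture. It is unknown, but it belongs to
\[
  \CL=\{\phi_{\vartheta_1}+\cdots+\phi_{\vartheta_k}:\
  0\le k\le n,\ \vartheta_j\in\Theta\}.
\]
Following \cite{bb,chi}, we maximize over the members of $\CL$ that are
compatible with the data. The decreasing case of Theorem \ref{thm:main}
validates the constraints, and the increasing case validates the tests.
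The last step is the inversion of local tests from \cite{gw06,gs}.

\begin{procedure}\label{proc:composite}
Fix $\beta\in(0,1)$, $\kappa>0$, and $T$, $\alpha$, $w$ as in Procedure
\ref{proc:test}.
\begin{itemize}
\item[1)] For each $\Lambda\in\CL$, choose in advance a decreasing set
$B_\Lambda$ such that
$P\{\Pi\circ(\mu(-\kappa)\Lambda)\in B_\Lambda\}\le1-e^{-\kappa\beta}$.
\item[2)] Let $R(t)=\sum_{i=1}^n\cf{s_i\le t}$. With $\sup\emptyset=0$,
compute
\[
  M(t)=\sup\{\Lambda(t):\ \Lambda\in\CL,\ R\notin B_\Lambda\},\qquad
  q_i=M(s_i)/n.
\]
\item[3)] For $I\subset\{1,\ldots,n\}$, let $q_I$ be the vector with
coordinates $q_i$ for $i\in I$ and 1 otherwise. For each set $S$ of
hypotheses, report
\[
  \hat V(S)=\max\{|I|:\ I\subset S,\ \text{Procedure \ref{proc:test}
  does not reject } q_I\}. \quad\qed
\]
\end{itemize}
\end{procedure}

\begin{theorem}\label{thm:composite}
For all $n$, $\Theta$, $I_0$ and $\theta_i$, there is an event of
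probability at least $1-\alpha-\beta$ on which
$|S\cap I_0|\le\hat V(S)$ for all $S$.
\end{theorem}

For each size $|I|$, only the set of the $|I|$ largest $q_i$ in $S$ needs
to be tested. If $S$ is chosen from the data subject to
$\hat V(S)\le\gamma|S|$, then its false discovery proportion exceeds
$\gamma$ with probability at most $\alpha+\beta$, and so
$\fdr\le\gamma+\alpha+\beta$.

The requirement in \cite{chi} that the null mixture lie below the
empirical distribution plus a margin corresponds to one choice of
$B_\Lambda$. Here any one-sided goodness-of-fit test may be used.

\section{Failure of a universal constant for the FDR}\label{sec:fdr}

The results above rest on the fact that the error is contained in a
monotone event of the null $p$-values. Monotonicity of the procedure is
not enough, because the false discovery proportion can decrease when a
null $p$-value decreases. Call a multiple testing procedure monotone if
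its rejection set can only grow when $p$-values decrease.

\begin{prop}\label{prop:fdr}
For every $\alpha\in(0,1)$ and $C\ge1$, there are $n$ and a symmetric
monotone procedure with the following properties.
\begin{itemize}
\item[1)] $\fdr\le\alpha$ whenever the $p$-values are independent and
$P(p_i\le t)\le t$ for all true nulls and all $t$.
\item[2)] There are deterministic $p_1,\ldots,p_n$ satisfying
\eqref{eq:compound} such that the procedure has $\fdr=1$ when applied to
any $\tilde p$ with $p_i\le\tilde p_i\le1\wedge Cp_i$ for all $i$.
\end{itemize}
\end{prop}

Thus a bound such as the one in \cite{bs} must use the form of the BH
procedure. On the other hand, any FDR guarantee obtained by bounding the
false discovery proportion by a monotone symmetric function of the null
$p$-values does carry over, through \eqref{eq:linear}.

\section{Discussion}\label{sec:discussion}

For monotone symmetric tests, a prior on the null distributions is worth
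a factor of about 1.6 in the $p$-values at usual levels, and
asymptotically nothing for tests driven by many $p$-values, apart from a
constant factor in the level.

The proof of Theorem \ref{thm:main} uses independence only through
inequality \eqref{eq:cov} below. That inequality holds for all negatively
associated indicators. Hence the theorem also holds for negatively
associated random subsets of a finite subset of $\Reals$, such as samples
without replacement.

Some constants remain open. We have not closed the gap between $\sqrt2$
and 2 in Proposition \ref{prop:lil}. For decreasing events we show that
the exponent in \eqref{eq:main} is optimal, but we do not determine the
best bound in terms of $P(N\in A)$ alone. The constant $C_n(\alpha)$ is
identified only in the limit. Finally, our results do not determine the
worst-case FDR of the BH procedure under \eqref{eq:compound}.

\setcounter{section}{0}
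\numberwithin{equation}{section}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theHsection}{A.\arabic{section}}

\section*{Appendix}

\section{Proofs for Section \ref{sec:poisson}}

Theorems \ref{thm:main} and \ref{thm:general} share the following
preparation. In the case of Theorem \ref{thm:main}, write $h(u)=\mu u$.
Both theorems are trivial if $L=0$, so let $L>0$.

\paragraph{Reductions.}
Let $W_i$ be iid uniform on $(0,1)$ and independent of the sample. Put
$\xi_i'=\Lambda(\xi_i-)+W_i[\Lambda(\xi_i)-\Lambda(\xi_i-)]$ if
$\xi_i<\infty$, and $\xi_i'=\infty$ otherwise. By the randomized
probability integral transform, the laws of the $\xi'_i$ on $\Reals$ add
up to Lebesgue measure on $(0,L]$, and their counting function $N'$
satisfies $N=N'\circ\Lambda$ a.s. The set $A'=\{x:x\circ\Lambda\in A\}$
is monotone in the same direction as $A$, and
$D_{A'}(x)=D_A(x\circ\Lambda)$. Therefore we may assume
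\[
  \Lambda(t)=t_+\wedge L .
\]

If $A$ is increasing, we may assume $0\notin A$, since otherwise $A=\CN$.
Then $D_A(N)\le n$. If $A$ is decreasing, we may assume that
$\sup_tx(t)$ is bounded over $x\in A$. Indeed, we can apply the result to
$A\cap\{x:\sup_t x(t)\le b\}$ and let $b\to\infty$, using monotone
convergence on both sides of \eqref{eq:main}.

\paragraph{Discretization.}
Fix an integer $r\ge2$ and let $\delta=L/r$. Define cells
\[
  J_c=
  \begin{cases}
    (c\delta,(c+1)\delta],\quad c=1,\ldots,r-1, & \text{for increasing }A,\\
    ((c-1)\delta,c\delta],\quad c=1,\ldots,r, & \text{for decreasing }A.
  \end{cases}
\]
A \emph{site} is a pair $(c,i)$ with $P(\xi_i\in J_c)>0$. Number the
sites $j=1,\ldots,m$ so that $c$ is nondecreasing. For site $j=(c,i)$,
let
\[
  t_j=c\delta,\qquad I_j=\cf{\xi_i\in J_c},\qquad \epsilon_j=EI_j .
\]
The $\epsilon_j$ with a given $c$ add up to $\delta$. Let
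$u_j=\epsilon_1+\cdots+\epsilon_j$, $u_0=0$, and
\[
  K_j=\Pi(h(u_j))-\Pi(h(u_{j-1})),\qquad
  \tilde\epsilon_j=EK_j=h(u_j)-h(u_{j-1}),
\]
with $\Pi$ independent of the sample. Write $I=(I_1,\ldots,I_m)$ and
$K=(K_1,\ldots,K_m)$. For $z\in\Ints^m$, let
$x_z(t)=\sum_{j:t_j\le t}z_j$.

Suppose $A$ is increasing. Then $x_I\ge N$ unless $N(\delta)>0$, which
has probability at most $\delta$. Also $x_K\le\Pi\circ h\circ\Lambda$.
Therefore
\begin{equation}\label{eq:disc-inc}
\begin{gathered}
  P(N\in A)\le P(x_I\in A)+\delta,\qquad
  ED_A(N)\le ED_A(x_I)+n\delta,\\
  P(x_K\in A)\le P(\Pi\circ h\circ\Lambda\in A).
\end{gathered}
\end{equation}
Suppose $A$ is decreasing. Then $x_I\le N$. Also,
$x_K(t)\ge\Pi(\mu[(t-\delta)_+\wedge(L-\delta)])$ for all $t$. The right
side is a Poisson sample of rate $\mu$ on $(\delta,L]$, whose law is
within $\mu\delta$ of that of $\Pi\circ(\mu\Lambda)$ in total variation.
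Therefore
\begin{equation}\label{eq:disc-dec}
  ED_A(N)\le ED_A(x_I),\qquad
  P\{\Pi\circ(\mu\Lambda)\notin A\}\le P(x_K\notin A)+\mu\delta .
\end{equation}

For $j=(c,i)$, let $I^\circ_{>j}$ be the vector
$I_{>j}=(I_{j+1},\ldots,I_m)$ with the coordinates belonging to $\xi_i$
set to 0. It is independent of $I_j$, it equals $I_{>j}$ when $I_j=1$,
and $I_{>j}-I^\circ_{>j}$ is always 0 or a unit vector. Hence for every
coordinatewise nondecreasing $g$,
\begin{equation}\label{eq:cov}
  E[I_j\,g(I_{>j})]=\epsilon_j\,Eg(I^\circ_{>j})
  \le\epsilon_j\,Eg(I_{>j}).
\end{equation}

\paragraph{Depth at a site.}
Let $e_j$ be the $j$th unit vector. If $A$ is increasing, define $a$ on
$\Ints^m$ by $a(z)=1$ if $x\le(x_z)_+$ for some $x\in A$, and $a(z)=0$
otherwise. If $A$ is decreasing, define $a(z)=\cf{x_z\in A}$ for
$z\ge0$. In both cases $a(z)=\cf{x_z\in A}$ for $z\ge0$. For
$z\in\Ints^m$ with $z\ge0$, let
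\[
  V_j(z)=
  \begin{cases}
    \sum_{w\ge0}a(z-we_j) & \text{for increasing }A,\\
    \sum_{w\ge0}a(z+we_j) & \text{for decreasing }A,
  \end{cases}
  \qquad G_j(z)=V_j(z+e_j)-V_j(z).
\]

\begin{lemma}\label{lem:depth}
Each $V_j$ is finite, and the following statements hold.
\begin{itemize}
\item[1)] $V_1\le V_2\le\cdots\le V_m$, and $V_j(z)\ge1$ if and only if
$x_z\in A$.
\item[2)] $V_1(z)\ge D_A(x_z)$.
\item[3)] $G_j$ is coordinatewise nondecreasing. It takes values in
$\{0,1\}$ for increasing $A$, and in $\{-1,0\}$ for decreasing $A$.
\item[4)] For increasing $A$ and $l>j$,
$V_j(z)\le V_j(z+e_l)\le V_j(z+e_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be increasing. For large $w$, $(x_{z-we_j})_+$ vanishes on
$[t_j,\infty)$, so the only member of $\CN$ below it is $0\notin A$. Thus
$V_j$ is finite. For decreasing $A$, finiteness follows from the bound on
the number of points.

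The value $a(z)$ is a monotone function of $x_z$, and
$x_{e_l}\le x_{e_j}$ for $l>j$. This gives 1) and 4). For 2), note that
$x_z$ vanishes to the left of $t_1$, so that
$(x_{z-we_1})_+=(x_z-w)_+$, while $x_{z+we_1}\le x_z+w$. Finally, the
sums telescope:
\[
  G_j(z)=a(z+e_j)\ \text{ for increasing }A,\qquad
  G_j(z)=-a(z)\ \text{ for decreasing }A .
\]
This gives 3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1\le j\le m$ and a nonnegative integer vector $y$ of length $j-1$,
let
\[
  f_j(y)=EV_j(y,I_j,I_{>j}),
\]
and let $f_{m+1}=V_m$. We claim that
\begin{equation}\label{eq:super}
  E\exp\{-|\lambda|f_{j+1}(y,K_j)\}\le\exp\{-|\lambda|f_j(y)\}.
\end{equation}
Fix $j$ and $y$. Let $Z=(y,0,I_{>j})$, $b=EV_j(Z)$ and $\Delta=EG_j(Z)$.
By 1) and 3) of Lemma \ref{lem:depth}, for every integer $k\ge0$,
\[
  f_{j+1}(y,k)\ge EV_j(Z+ke_j)\ge b+k\Delta .
\]
By 3) and \eqref{eq:cov},
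\[
  f_j(y)=b+E[I_jG_j(Z)]\le b+\epsilon_j\Delta .
\]
In both cases of the theorem, $|\lambda|\Delta=\lambda u$ with
$u=|\Delta|\in[0,1]$. The function
$u\mapsto\mu(e^{-\lambda u}-1)+\lambda u$ is convex and, by the
definition of $\mu$, vanishes at 0 and 1. So it is nonpositive on
$[0,1]$. Since $K_j$ is Poisson with mean $\mu\epsilon_j$, the left side
of \eqref{eq:super} is at most
\[
  \exp\{-|\lambda|b+\mu\epsilon_j(e^{-\lambda u}-1)\}
  \le\exp\{-|\lambda|(b+\epsilon_j\Delta)\}
  \le\exp\{-|\lambda|f_j(y)\}.
\]
This proves \eqref{eq:super}. The $K_j$ are independent, so iterating
\eqref{eq:super} and using 1) and 2) of the lemma gives
\[
  P(x_K\notin A)\le Ee^{-|\lambda|V_m(K)}\le e^{-|\lambda|EV_1(I)}
  \le e^{-|\lambda|ED_A(x_I)} .
\]
Apply \eqref{eq:disc-inc} or \eqref{eq:disc-dec} and let $r\to\infty$.
The second inequality in \eqref{eq:main} holds because
$D_A\ge\mathbf 1_A$.
\end{proof}

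\begin{proof}[Proof of Proposition \ref{prop:sharp}]
1) The lower bound is Theorem \ref{thm:main}. Let $\xi_0=0$ with
probability $\gamma$ and $\xi_0=\infty$ otherwise, and let $\xi_k=k$ for
$k=1,\ldots,\ell$. Let $A=\{x:x(k)\ge k+1,\ k=0,\ldots,\ell\}$. Then
$P(N\in A)=\gamma$. Let $Y_0,Y_1,\ldots$ be independent Poisson
variables with means $\mu\gamma,\mu,\mu,\ldots$. Then
\[
  P\{\Pi\circ(\mu\Lambda)\in A\}
  =P\{Y_0+\cdots+Y_k\ge k+1,\ k=0,\ldots,\ell\}.
\]
Explore a Galton--Watson process with $Y_0$ ancestors and Poisson$(\mu)$
offspring one individual at a time. After $k$ steps there are
$Y_0+\cdots+Y_k-k$ unexplored individuals. So as $\ell\to\infty$ the
probability decreases to the survival probability. The extinction
probability for one ancestor is the root in $(0,1)$ of
$q=e^{-\mu(1-q)}$, which is $q=e^{-\lambda}$. Hence
\begin{equation}\label{eq:gw}
  P\{Y_0+\cdots+Y_k\ge k+1\text{ for all }k\ge0\}
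  =1-e^{-\mu\gamma(1-q)}=1-e^{-\lambda\gamma}.
\end{equation}

2) Let $\xi_k=k$ for $k=1,\ldots,n$, and let
$A=\{x:x(k)\le k+w,\ k=1,\ldots,n\}$. Then $D_A(N)=w+1$. As
$n\to\infty$, the left side of \eqref{eq:main} tends to
$P\{\sup_{k\ge1}[\Pi(\mu k)-k]>w\}$. The steps of this random walk are
distributed as $\Pi(\mu)-1$, and $Ee^{|\lambda|(\Pi(\mu)-1)}=1$. By
Cram\'er's estimate for the maximum of a random walk
\cite[Section XII.5]{feller}, the probability is
$e^{-(|\lambda|+o(1))w}$ as $w\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $h$ is an inflation, $\tilde\epsilon_j\ge\epsilon_j$. Let
$\eta=\sum_j(\epsilon_j+\tilde\epsilon_j)^2$. By the uniform continuity
of $h$ on $[0,L]$, $\eta\to0$ as $r\to\infty$. Take $r$ so large that
$\eta\le1$.

Consider a walk whose $j$th step is $+1$ with probability
$\tilde\epsilon_j$, $-1$ with probability $\epsilon_j$, and 0 otherwise.
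For $v\ge1$, let $\Phi_j(v)$ be the probability that the walk, started at
$v$ and using steps $j,\ldots,m$, stays positive. Let $\Phi_j(0)=0$ and
$\Phi_{m+1}(v)=\cf{v\ge1}$. Write $d_j(v)=\Phi_j(v+1)-\Phi_j(v)\ge0$ for
$v\ge0$. Then
\begin{equation}\label{eq:back}
  \Phi_j(v)=\Phi_{j+1}(v)+\tilde\epsilon_jd_{j+1}(v)
  -\epsilon_jd_{j+1}(v-1),\qquad v\ge1 .
\end{equation}

We first show by backward induction that each $d_j$ is nonincreasing.
This is clear for $d_{m+1}$. Suppose it holds for $d_{j+1}$, and set
$d_{j+1}(-1)=(\tilde\epsilon_j/\epsilon_j)\,d_{j+1}(0)\ge d_{j+1}(0)$.
With this convention \eqref{eq:back} also holds at $v=0$, so for all
$v\ge0$,
\[
  d_j(v)=(1-\epsilon_j-\tilde\epsilon_j)d_{j+1}(v)
  +\tilde\epsilon_jd_{j+1}(v+1)+\epsilon_jd_{j+1}(v-1).
\]
The right side is nonincreasing in $v$, as required. We keep the
convention for $d_{j+1}(-1)$ below.

Let $B_j$ be independent Bernoulli$(\tilde\epsilon_j)$ variables,
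independent of $I$. Now define
\[
  f_j(y)=E\Phi_j(V_j(y,I_j,I_{>j})),\qquad
  f_{m+1}(z)=\Phi_{m+1}(V_m(z))=\cf{x_z\in A}.
\]
We claim that
\begin{equation}\label{eq:sub}
  Ef_{j+1}(y,B_j)\ge f_j(y)-2\epsilon_j(\epsilon_j+\tilde\epsilon_j).
\end{equation}
Let $Z=(y,0,I_{>j})$ and $Z^\circ=(y,0,I_{>j}^\circ)$, and put
\[
  v=V_j(Z^\circ),\qquad v'=V_j(Z),\qquad g=G_j(Z^\circ)\in\{0,1\}.
\]
By Lemma \ref{lem:depth}, $v\le v'\le v+g$ and $G_j(Z)\ge g$. If $g=0$,
then $a(Z^\circ+e_j)=0$, and so $v=v'=0$.

Since $Z=Z^\circ$ when $I_j=1$, and $I_j$ is independent of $Z^\circ$,
\[
  f_j(y)=E\Phi_j(v')+\epsilon_jE[g\,d_j(v)].
\]
Next, using $V_{j+1}\ge V_j$ when $j<m$,
\[
  Ef_{j+1}(y,B_j)\ge E\Phi_{j+1}(v'+B_jg)
  =E[\Phi_{j+1}(v')+\tilde\epsilon_j\,g\,d_{j+1}(v')].
\]
When $g=0$, the quantity in brackets and $\Phi_j(v')$ are both 0. When
$g=1$, their difference is $\epsilon_jd_{j+1}(v'-1)$ by \eqref{eq:back}.
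This is at least $\epsilon_jd_{j+1}(v)$, because $v'-1\le v$. Therefore
\[
  Ef_{j+1}(y,B_j)-f_j(y)\ge\epsilon_jE\big[g\,(d_{j+1}(v)-d_j(v))\big].
\]
By \eqref{eq:back}, $|\Phi_j-\Phi_{j+1}|\le\epsilon_j+\tilde\epsilon_j$,
and \eqref{eq:sub} follows.

Summing \eqref{eq:sub} over $j$, with $B=(B_1,\ldots,B_m)$,
\[
  P(x_B\in A)\ge E\Phi_1(V_1(I))-2\eta\ge\Phi_1(1)P(x_I\in A)-2\eta .
\]
The Bernoulli and Poisson laws of mean $\epsilon\le1$ are within
$\epsilon^2$ in total variation. Hence
$P(x_K\in A)\ge P(x_B\in A)-\eta$. For the same reason, the walk can be
coupled so that, with probability at least $1-\eta$, its steps equal the
increments of $\Pi(h(u))-\Pi'(u)$ over the intervals $(u_{j-1},u_j]$.
Hence $\Phi_1(1)\ge c(h,L)-\eta$. Apply \eqref{eq:disc-inc} and let
$r\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lil}]
Suppose $\liminf\rho>2$. Choose $b>2$ such that $h(u)\ge u+g(u)$ for
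large $u$, where $g(u)=b\sqrt{u\ln\ln u}$. The L\'evy process $\Pi-\Pi'$
has mean 0 and variance 2 per unit time. By the law of the iterated
logarithm,
\[
  \liminf_{u\to\infty}\,[\Pi(u)-\Pi'(u)]/g(u)=-2/b>-1\quad\text{a.s.}
\]
Chernoff's bound at integer $u$ and the Borel--Cantelli lemma give
$[\Pi(u+g(u))-\Pi(u)]/g(u)\to1$ a.s. So there is $u_*$ such that, with
positive probability, $\Pi(h(u))\ge\Pi'(u)-\Pi'(u_*)$ for all $u\ge u_*$.
This event is independent of $\{\Pi'(u_*)=0\}$. On the intersection of
the two, $\Pi(h(u))\ge\Pi'(u)$ for all $u$. Thus $c(h)>0$.

For the second claim, $\limsup_k(\Gamma_k-k)/\sqrt{k\ln\ln k}=\sqrt2$
a.s., so $\Gamma_k>h(k)$ for some $k$ almost surely.
\end{proof}

\section{Proofs for Sections \ref{sec:tests} and \ref{sec:composite}}

Let $\psi(t)=t_+\wedge1$.

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $\mu=\mu(\lambda)$ and $\xi_i=\mu np_i$. By \eqref{eq:global},
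$\mu\Lambda(t)\le t_+$. The set
\[
  A=\big\{x:\ \big(\psi(x_{(k)}/(n-k+1))\big)_{k\le n}\in T\big\}
\]
is increasing, and the procedure rejects if and only if
$(N-w)_+\in A$, that is, $D_A(N)\ge w+1$.

The $k$th point of $\Pi\circ(\mu\Lambda)$ is at least $\Gamma_k$. By
R\'enyi's representation, with $\Gamma_0=0$, the variables
\[
  U_{(k)}=1-\exp\Big\{-\sum_{j=1}^k\frac{\Gamma_j-\Gamma_{j-1}}{n-j+1}\Big\},
  \qquad k=1,\ldots,n,
\]
are the order statistics of a uniform sample. They satisfy
$U_{(k)}\le\psi(\Gamma_k/(n-k+1))$. Hence
$P\{\Pi\circ(\mu\Lambda)\in A\}\le\alpha$. By Theorem \ref{thm:main},
\[
  1-\alpha\le\exp\{-\lambda(w+1)P(\text{reject})\},
\]
which gives $P(\text{reject})\le\alpha$.

For optimality, it suffices to consider constants $C\in(1,C(\alpha))$.
Write $C=\mu(\lambda')$, where $0<\lambda'<-\ln(1-\alpha)/\alpha$. Choose
$\gamma\in(\alpha,1)$ with $1-e^{-\lambda'\gamma}<\alpha$. By
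\eqref{eq:gw}, there is $\ell$ such that
\begin{equation}\label{eq:ell}
  P\{\Gamma_{k+1}\le C(\gamma+k),\ k=0,\ldots,\ell\}<\alpha .
\end{equation}
Here and below, $C(\gamma+k)$ denotes the product of $C$ and $\gamma+k$.
For $n>\ell$, let
\[
  T_n=\{u:\ u_{(k+1)}\le C(\gamma+k)/(n-k),\ k=0,\ldots,\ell\}.
\]
As $n\to\infty$, the size of $T_n$ tends to the left side of
\eqref{eq:ell}, so it is less than $\alpha$ for large $n$. Let
$p_1=\gamma/n$ with probability $\gamma$ and $p_1=1$ otherwise. Let
$p_{k+1}=(\gamma+k)/n$ for $k=1,\ldots,\ell$, and let the other
$p$-values be 1. Then \eqref{eq:global} holds. The procedure with
constant $C$ rejects whenever $p_1=\gamma/n$, which has probability
$\gamma>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Given $\Pi(\nu)=k\le n$, the points $\Gamma_j/\nu$, $j\le k$, are $k$ iid
uniform variables in increasing order. Adding $n-k$ further independent
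uniform variables gives a uniform sample of size $n$ whose order
statistics are at most $\psi(\Gamma_j/\nu)$, $j\le n$. Therefore, by
Chernoff's bound,
\begin{equation}\label{eq:depois}
  P\{(\psi(\Gamma_k/\nu))_{k\le n}\in T\}
  \le\alpha+P\{\Pi(\nu)>n\}\le\alpha+e^{-(n-\nu)^2/(2n)}=\alpha'.
\end{equation}
Let $\xi_i=np_i$, so that $\Lambda(t)\le t_+$. For an inflation $h$,
extended by $h(\infty)=\infty$ and $h=0$ on $[-\infty,0]$, let
\[
  A=\big\{x:\ \big(\psi(h(x_{(k)})/\nu)\big)_{k\le n}\in T\big\}.
\]
This set is increasing. If $t$ is the $k$th point of
$\Pi\circ h\circ\Lambda$, then $h(t)\ge\Gamma_k$. So by
\eqref{eq:depois}, $P(\Pi\circ h\circ\Lambda\in A)\le\alpha'$. Now
Theorem \ref{thm:general} gives \eqref{eq:free}, and Theorem
\ref{thm:main} with $h(u)=\mu(\lambda)u$ gives \eqref{eq:const}.

Taking $z=\sqrt{2\ln n}$ and $\lambda=-\ln(1-\alpha')/\alpha$ in
\eqref{eq:const} shows that $\limsup C_n(\alpha)\le C(\alpha)$. In the
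example at the end of the preceding proof,
$(1\wedge Cp_i)_{i\le n}\in T_n$ whenever $p_1=\gamma/n$. Hence
$\liminf C_n(\alpha)\ge C(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:composite}]
Let $N_0$ be the counting function of $s_i$, $i\in I_0$. Its mean is
$\Lambda_0$. By Theorem \ref{thm:main} with $\lambda=-\kappa$,
\[
  e^{-\kappa\beta}
  \le P\{\Pi\circ(\mu(-\kappa)\Lambda_0)\notin B_{\Lambda_0}\}
  \le\exp\{-\kappa P(N_0\in B_{\Lambda_0})\},
\]
so $P(N_0\in B_{\Lambda_0})\le\beta$. Since $R\ge N_0$ and
$B_{\Lambda_0}$ is decreasing, $N_0\notin B_{\Lambda_0}$ implies
$R\notin B_{\Lambda_0}$, and hence $M\ge\Lambda_0$.

Let $p_i=\Lambda_0(s_i)/n$ for $i\in I_0$, and $p_i=1$ otherwise. These
are independent. They satisfy \eqref{eq:global}, because
$\{t:\Lambda_0(t)\le u\}$ has $d\Lambda_0$-measure at most $u$. By
Theorem \ref{thm:test}, Procedure \ref{proc:test} rejects $p$ with
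probability at most $\alpha$.

Suppose $N_0\notin B_{\Lambda_0}$ and $p$ is not rejected. For every $S$
we have $q_{S\cap I_0}\ge p$ coordinatewise, so $q_{S\cap I_0}$ is not
rejected either. Hence $\hat V(S)\ge|S\cap I_0|$.
\end{proof}

\section{Proofs for Section \ref{sec:fdr}}

\begin{proof}[Proof of Proposition \ref{prop:fdr}]
Let
\[
  k=\lceil16C/\alpha^2\rceil,\quad b=\lceil4C^2k/\alpha\rceil,\quad
  n=2b,\quad t_1=Ck/n,\quad t_2=2Ct_1 .
\]
Then $t_2\le1/2$. Let $R(t)$ be the number of $p$-values in $[0,t]$, and
$V(t)$ the number of null ones. The procedure is as follows. If
$R(t_2)>b$, reject all nulls with $p_i\le t_2$. If $R(t_2)=b$ and
$R(t_1)\ge k$, reject all nulls with $p_i\le t_1$. Otherwise reject
nothing. This procedure is symmetric and monotone.

1) The first case contributes at most $EV(t_2)/b\le nt_2/b\le\alpha/2$ to
the FDR. The second contributes at most
\begin{equation}\label{eq:second}
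  \frac1kE\big[V(t_1)\cf{R(t_2)=b}\big]
  =\frac1k\sum_{i\ \mathrm{null}}P(p_i\le t_1)\,P\{R_{-i}(t_2)=b-1\},
\end{equation}
where $R_{-i}$ omits $p_i$. Let $v=EV(t_1)\le Ck$. Since $t_2\le1/2$, the
variance of $R_{-i}(t_2)$ is at least $(v-1)/2$.

A sum of independent Bernoulli variables with variance $\sigma^2$ has a
characteristic function bounded in modulus by
$\exp(-2\sigma^2u^2/\pi^2)$ for $|u|\le\pi$. By Fourier inversion, each
of its atoms is at most $1/\sigma$. So the sum in \eqref{eq:second} is at
most $v\sqrt{2/(v-1)}\le2\sqrt v$ if $v\ge2$, and at most $v\le2\sqrt v$
if $v<2$. Thus \eqref{eq:second} is at most $2\sqrt{C/k}\le\alpha/2$.

2) Let $k$ true nulls have $p_i=k/n$, let $b-k$ false nulls have
$p_i=2t_1$, and let the remaining hypotheses be true nulls with $p_i=1$.
Then \eqref{eq:compound} holds. For any $\tilde p$ as in the statement,
the first group lies in $[0,t_1]$, the second in $(t_1,t_2]$, and the
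third at 1. So $R(t_1)=k$ and $R(t_2)=b$, and the procedure rejects
exactly the $k$ true nulls of the first group.
\end{proof}

\end{document}
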